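# Fredrickson–Andersen Model on Regular Trees beyond the Perturbative Regime

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the Fredrickson–Andersen $j$-spin facilitated model on the $d$-regular tree, with $2\le j\le d-1$, started from a Bernoulli measure of density $p$ and run at equilibrium density $q$. Convergence to equilibrium is conjectured whenever $p$ and $q$ exceed the ergodicity threshold $q_c\in(0,1)$, and was known when both are close to 1. For $j=d-1$, where the transition is continuous, we prove convergence for all $p\ge q_c$ and $q>q_c$. For $j\le d-2$, where it is discontinuous, we prove exponential convergence in a wedge around the diagonal $p=q$ which reaches the critical point, and for all $p,q\ge q_c+7d^{-1/3}$. In this second case we also establish a dichotomy: either convergence is exponential, or a positive density of vertices becomes asymptotically blocked. The proofs use relative entropy on finite graphs of large girth, together with a Hardy inequality for paths of zeros and a defective logarithmic Sobolev inequality.

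## 1 Introduction

Kinetically constrained models (KCMs) explain the slowness of a liquid near its glass transition by a simple mechanism [FA84]. Spins take the values 0 and 1 and are resampled from a Bernoulli($q$) law, but only when enough nearby spins are in the facilitating state 1. In the Fredrickson–Andersen model FA-$j$f, at least $j$ facilitating neighbours are required. The product measure $\mu_q$ is reversible, but the dynamics is not attractive and has many other invariant measures. On a regular tree, ergodicity breaks down at a nontrivial density $q_c$ [CLR79; BPP06; MT13], which makes this a standard mean-field model of the glass transition [SBT05].

The basic experiment on such a system is a quench: one starts from $\mu_p$ and runs the dynamics at another density $q$. The process is conjectured to converge to $\mu_q$, exponentially fast, whenever $p,q>q_c$. See [HT24a, Conjecture 7.29] for Euclidean lattices and the discussion after [DG25, Theorem 2.6] for nonamenable graphs.

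Non-perturbative results are available for oriented constraints, under which a spin has no influence on the spins that constrain it [CMST10; MT13; Chl26]. Without orientation, exponential convergence was proved in [HT24b] on Euclidean lattices for $q$ close to 1, and in [DG25] on nonamenable graphs for $p$ and $q$ close to 1. Both works compare the model with a contact process, which forces $q$ to be large. On a tree, the spectral gap is positive for every $q>q_c$ [MT13]. This does not settle the question, because replacing $\mu_p$ by $\mu_q$ in the region that can influence a vertex up to time $t$ costs a factor doubly exponential in $t$.

In the present work we prove convergence on regular trees all the way down to $q_c$. For $j=d-1$, which includes FA-2f on the 3-regular tree, we cover the whole conjectured range of $p$ and $q$. For $j\le d-2$ we obtain exponential convergence for every $q>q_c$ and an interval of $p$ whose length is of order $q-q_c$ near the threshold. We also obtain it for all $p,q$ outside a window around $q_c$ that vanishes as $d\to\infty$. To our knowledge, these are the first convergence results that reach a nontrivial ergodicity threshold for an unoriented KCM.

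We do not prove the conjecture in full. For $j=d-1$ our argument gives no exponential rate. For $j\le d-2$, the remaining pairs $(p,q)$ are only reduced to the question of whether a positive density of vertices becomes asymptotically blocked.

Our starting point is the free energy method of [Hol71], which was applied to stationary measures of KCMs in [MST25]. As in [Shr23], we make it available on the tree by approximating with finite graphs. The method alone cannot exclude limits that contain blocked structures, and our main contribution consists of two inequalities that deal with them. One of these borrows from [MT13] the idea of averaging over the descendants of a vertex.

Section 2 contains the definitions and the results. Section 3 sets up the entropy method. Sections 4 and 5 establish the two inequalities, for $j\le d-2$ and $j=d-1$ respectively. The main results are deduced in Section 6.

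## 2 Models and Results

We fix integers $d\ge3$ and $2\le j\le d-1$ and set $k:=d-1$ and $m:=d-j$. We work on a $d$-regular graph, which is either finite or the tree $\mathbb T_d$ with a distinguished vertex $o$. We write $B_r(x)$ for the ball of radius $r$ around $x$. We denote by $\mu_q$ the product measure on configurations $\eta\in\{0,1\}^V$ under which $\eta_x=1$ with probability $q$, and we set $\rho:=1-q$. A *zero* is a vertex in state 0.

The *branch* of a directed edge $e=(x,y)$ is the set of vertices reached by non-backtracking paths starting with $e$. We view it as a tree rooted at $y$ and call the distance $|v|$ from $x$ the *depth* of $v$. On finite graphs these notions are only used at distances much smaller than the girth.

### 2.1 Fredrickson–Andersen model and blocked vertices

Let $c_x(\eta)$ be the indicator that at least $j$ neighbours of $x$ are in state 1, that is, at most $m$ of them are zeros. A flip at $x$ is *legal* if $c_x(\eta)=1$.

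**Definition 2.1** (FA-$j$f). Each vertex carries an independent Poisson clock of rate 1. When the clock of $x$ rings and $c_x=1$, the spin at $x$ is replaced by an independent Bernoulli($q$) variable. We denote by $(\eta(t))_{t\ge0}$ this process on $\mathbb T_d$, started from $\mu_p$.

**Definition 2.2** (Blocked vertices). A directed edge $(x,y)$ is *$0$-stuck* if $\eta_y=0$. It is *$(L+1)$-stuck* if $\eta_y=0$ and at least $m$ of the $k$ edges $(y,z)$ with $z\ne x$ are $L$-stuck. A vertex $x$ is *$L$-blocked* if at least $m+1$ edges $(x,y)$ are $L$-stuck. We set
$$w_L(t):=\mathbb P[o\text{ is $L$-blocked in }\eta(t)].$$

Whether $x$ is $L$-blocked depends on the spins in $B_{L+1}(x)$, but not on $\eta_x$. Let $\psi(u):=\mathbb P[\mathrm{Bin}(k,u)\ge m]$. By [MT13, Theorem 1], the ergodicity threshold is given by
$$1-q_c=\inf_{0<u\le1}\frac{u}{\psi(u)}.\tag{2.1}$$
For $j=d-1$ this gives $q_c=1-1/k$. The $\mu_q$-probability $\beta_L$ that a given edge is $L$-stuck satisfies $\beta_{L+1}=\rho\psi(\beta_L)$. Hence $\beta_L\to0$ for every $q>q_c$.

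### 2.2 Results

**Theorem 2.3** (Continuous transition – convergence in the whole ergodic regime). *Let $j=d-1$. For every $p\in[q_c,1]$, every $q\in(q_c,1)$ and every local function $f$,*
$$\lim_{t\to\infty}\mathbb E[f(\eta(t))]=\mu_q(f).$$

The range of $p$ is optimal. For $p<q_c$, the vertex $o$ initially lies with positive probability on a bi-infinite path of zeros, and such a path never changes.

For $j\le d-2$, let $\mathcal R$ be the set of pairs $(p,q)\in[0,1]\times(q_c,1)$ for which there is $c>0$ such that, for every local function $f$ and every $t\ge0$,
$$|\mathbb E[f(\eta(t))]-\mu_q(f)|\le c^{-1}|\mathrm{supp}f|^{1/2}\|f\|_\infty e^{-ct}.\tag{2.2}$$
We write $I(p|q):=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}$.

**Theorem 2.4** (Discontinuous transition – exponential convergence). *Let $j\le d-2$. There is $c_0=c_0(d)>0$ such that $(p,q)\in[0,1]\times(q_c,1)$ belongs to $\mathcal R$ whenever one of the following holds:*

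*(a) $I(p|q)<c_0(q-q_c)^2$;*

*(b) $\min\{p,q\}\ge q_c+7d^{-1/3}$.*

Since $I(p|q)\le(p-q)^2/(q\rho)$, near the threshold item (a) covers a wedge $|p-q|\le c(q-q_c)$.

**Theorem 2.5** (Discontinuous transition – dichotomy). *Let $j\le d-2$. The set $\mathcal R$ is open in $[0,1]\times(q_c,1)$. Moreover, for every $q\in(q_c,1)$ there is $\vartheta(q)>0$ such that, if $(p,q)\notin\mathcal R$, then*
$$\liminf_{t\to\infty}w_L(t)\ge\vartheta(q)\qquad\text{for every }L.$$
*In particular, convergence to $\mu_q$ along a single diverging sequence of times implies (2.2).*

## 3 Entropy on finite graphs

Fix $q\in(q_c,1)$ and write $\mu:=\mu_q$. Let $(G_n)$ be a sequence of $d$-regular graphs with diverging girth, where $G_n$ has $n$ vertices and $n\to\infty$ along a subsequence. Statements about $G_n$ are meant for $n$ large enough in terms of all fixed parameters. Constants $C$ may depend on $d$ and $q$, but not on $n$.

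We denote by $\mu_\Delta$ the operator that averages over the spins in $\Delta$. The operators $\nabla_x:=1-\mu_{\{x\}}$ are commuting orthogonal projections in $L^2(\mu)$. We set
$$A:=\sum_xc_x\nabla_x,\qquad\mathcal N:=\sum_x\nabla_x,\qquad W_L:=\#\{x\mid x\text{ is $L$-blocked}\}.$$
Thus $-A$ is the generator of FA-$j$f on $G_n$. For an operator $B$ we abbreviate $\langle B\rangle_g:=\mu(gBg)$.

Let $\nu^n_t=f_t\mu$ be the law at time $t$ of FA-$j$f on $G_n$ started from $\mu_p$, and define
$$H_n(t):=\frac1n\mu(f_t\log f_t),\qquad D_n(t):=\frac1n\langle A\rangle_{\sqrt{f_t}}.$$
We use two standard facts, for which we refer to [DS96]. The first is the entropy production bound for reversible chains,
$$H_n'(t)\le-4D_n(t),\qquad H_n(0)=I(p|q).\tag{3.1}$$
The second is the logarithmic Sobolev inequality for product measures. There is a constant $C_{\rm LS}$, depending only and continuously on $q$, such that
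$$\mu(g^2\log g^2)\le C_{\rm LS}\langle\mathcal N\rangle_g\qquad\text{whenever }\mu(g^2)=1.\tag{3.2}$$

We also use finite speed of propagation. The spins of $B_r(x)$ at time $t$ are determined by the randomness in $B_{r'}(x)$, except on an event whose probability vanishes as $r'\to\infty$, uniformly in the graph. Consequently, the marginals of $\nu_t^n$ on balls converge uniformly to those of $\eta(t)$, and empirical averages of local functions converge in probability. In particular,
$$W_L/n\longrightarrow w_L(t)\quad\text{in probability under }\nu_t^n.\tag{3.3}$$
For the same reason, $w_L(t)$ is continuous in $(p,q)$. It is Lipschitz in $t$, since the rates are bounded.

**Lemma 3.1.** *For every local function $f$ on $\mathbb T_d$,*
$$|\mathbb E[f(\eta(t))]-\mu_q(f)|\le\|f\|_\infty\Big(2|\mathrm{supp}f|\,\liminf_{n}H_n(t)\Big)^{1/2}.$$

*Proof.* Let $S:=\mathrm{supp}f$ and order the vertices of $G_n$. For a vertex $x$, let $a_x$ be the expected relative entropy, with respect to Bernoulli($q$), of the law of $\eta_x$ under $\nu_t^n$ given all earlier spins. By the chain rule, $\sum_xa_x=nH_n(t)$. By the chain rule and convexity, the marginal of $\nu^n_t$ on a set $U$ has relative entropy at most $\sum_{x\in U}a_x$.

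Take for $U$ the image of $S$ under a uniformly random embedding into $G_n$ of a ball containing $S$. Each point of $S$ is sent to a uniform vertex, so the expected bound is $|S|H_n(t)$. Now let $n\to\infty$ and apply Pinsker's inequality. □

For a set $J$ of $j$ neighbours of $x$, let $\mathcal G^L_{x,J}$ be the event that none of the edges $(x,y)$ with $y\in J$ is $L$-stuck.

**Lemma 3.2.** *For every $L$ there is $C_L$, which can be chosen continuous in $q$, such that for every function $g$*
$$\sum_{x,J}\|1_{\mathcal G^L_{x,J}}\nabla_xg\|^2\le C_L\langle A\rangle_g,\tag{3.4}$$
$$\langle\mathcal N\rangle_g\le C_L\langle A\rangle_g+\mu(W_Lg^2).\tag{3.5}$$

*Proof.* If $(x,y)$ is not $L$-stuck, then $y$ can be put in state 1 by legal flips in the branch of $(x,y)$, at depth at most $L$, each facilitated by $j$ children of the flipped vertex. This follows by induction on $L$: if $\eta_y=0$, then at least $k-m+1=j$ of the edges to its children are not $(L-1)$-stuck.

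On $\mathcal G^L_{x,J}$ we may therefore put $J$ in state 1, flip $x$, and undo the earlier flips in reverse order. This is a legal path inside $B_L(x)$ whose net effect is to flip $x$. Its length, the ratios of the $\mu$-weights along it and the number of such paths through a given configuration are bounded in terms of $d$, $q$ and $L$. The Cauchy–Schwarz inequality along the path, summed over $x$ and $J$, gives (3.4).

Let $b_x$ be the indicator that $x$ is $L$-blocked. If $b_x=0$, then some $\mathcal G^L_{x,J}$ occurs. Since $b_x$ does not depend on $\eta_x$, we have $\|b_x\nabla_xg\|^2\le\mu(b_xg^2)$. Together with (3.4), this gives (3.5). □

Combining (3.2) and (3.5), we obtain
$$H_n(t)\le C_{\rm LS}\Big(C_LD_n(t)+\frac1n\nu^n_t(W_L)\Big).\tag{3.6}$$

## 4 Exploiting sparsity

Throughout this section $j\le d-2$, that is, $m\ge2$. We choose $G_n$ among random regular graphs, in which small sets are almost forests.

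### 4.1 Bootstrap percolation on random regular graphs

Let $Z_0(\eta)$ be the set of zeros of $\eta$. Let $Z_{i+1}(\eta)$ be the set of vertices of $Z_i(\eta)$ with at least $m+1$ neighbours in $Z_i(\eta)$, counted with multiplicity. Write $\eta^{X\to0}$ for the configuration obtained by setting the spins in $X$ to zero. We will use that
$$X\subset Z_{L+1}(\eta^{X\to0})\qquad\text{for every set $X$ of $L$-blocked vertices.}\tag{4.1}$$
Indeed, in $\eta^{X\to0}$ each $x\in X$ is the centre of a tree of zeros in which all vertices within distance $L$ of $x$ have degree at least $m+1$.

The next lemma is a large deviation version of the exploration of Janson and Łuczak [JL07]; see also [BP07]. Recall that the configuration model is obtained by pairing $dn$ half-edges uniformly at random.

**Lemma 4.1.** *For every $a\in(0,1)$ there is $c=c(a,d)>0$ with the following property. For every $q\in(q_c,1)$ there is $L_1$ such that, in the configuration model with an independent $\eta\sim\mu_q$ and for $n$ large,*
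$$\mathbb P[|Z_{L_1}(\eta)|>an]\le e^{-c(q-q_c)^2n}.$$

*Proof.* Set $\varepsilon:=q-q_c$ and give the half-edges independent uniform labels in $(0,1)$. We reveal the pairing in rounds $0,1,\dots$. Call a vertex *heavy* if it is a zero with at least $m+1$ unpaired half-edges, and *light* otherwise.

In each round we treat, one at a time, the unpaired half-edges of the vertices that were light when the round began. Each is paired with the other unpaired half-edge of largest label. At the start of round $i$, the set of heavy vertices is $Z_i$. If the light half-edges run out, we continue with arbitrary ones.

Let $u_s$ be the label of the partner at step $s$, with $u_0=1$. Given the history, the remaining labels are independent and uniform on $(0,u_s)$. Hence the pairing is uniform, and the variables $\log(u_{s-1}/u_s)$ are independent exponentials of rates $dn-2s+1$. Let $v_s:=1-2s/(dn)$ and $\xi:=a\varepsilon/(4d)$. By Bernstein's inequality, $|u_s^2-v_s|\le\xi$ for all $s$ with $v_s\ge a/d$, except with probability $e^{-c\varepsilon^2n}$.

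Let $\deg_x(u)$ be the number of half-edges at $x$ with label below $u$, and put
$$Y(u):=\sum_x1_{\{\eta_x=0,\ \deg_x(u)>m\}}\deg_x(u).$$
By (2.1), $\mathbb EY(u)=dn\rho u\psi(u)\le dn(1-\varepsilon)u^2$. By Hoeffding's inequality and the monotonicity of $Y$, we have $Y(u)\le dn((1-\varepsilon)u^2+\xi)$ for all $u$, except with probability $e^{-c\varepsilon^2n}$.

Until the light half-edges run out, a heavy vertex loses half-edges only as partners. So after step $s$ at most $Y(u_s)$ unpaired half-edges belong to heavy vertices. As long as $v_s\ge a/d$, the number belonging to light vertices is therefore at least
$$dn(\varepsilon v_s-2\xi)\ge a\varepsilon n/2.$$
Thus every round that starts with at least $an$ unpaired half-edges pairs at least $a\varepsilon n/2$ of them. It suffices to take $L_1:=\lceil2d/(a\varepsilon)\rceil+1$ and to decrease $c$. □

**Lemma 4.2.** *There is $c_0=c_0(d)>0$ such that, for every $q\in(q_c,1)$, the graphs $G_n$ can be chosen with the following properties.*

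1. *For every $\epsilon>0$ there is $\delta(\epsilon)>0$ such that every set $U$ of at most $\delta(\epsilon)n$ vertices spans at most $(1+\epsilon)|U|$ edges.*
2. *All adjacency eigenvalues other than the largest have modulus at most $2\sqrt d$.*
3. *For every $\theta>0$ there is $L$ such that $\mu(W_L>\theta n)\le e^{-c_0(q-q_c)^2n}$.*

*Proof.* In the configuration model, the expected number of sets of size $s\le n/4$ spanning more than $(1+\epsilon)s$ edges is at most $(C(s/n)^\epsilon)^s$. So, for each $\epsilon$, property 1 holds with probability tending to one.

By [Fri08], the nontrivial eigenvalues of a uniform $d$-regular graph have modulus at most $2\sqrt{d-1}+o(1)$ with probability tending to one. This gives property 2.

Set $a:=\delta(1/4)$. By Lemma 4.1 and Markov's inequality, with probability tending to one the graph satisfies
$$\mu(|Z_{L_1}|>an)\le e^{-c(q-q_c)^2n/2}.\tag{4.2}$$
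For each fixed $i$, the probability that the girth exceeds $i$ has a positive limit [Bol80]. A diagonal argument now gives a sequence of diverging girth satisfying properties 1 and 2 and (4.2).

It remains to deduce property 3, for which we may assume that $\theta$ is small. If $|Z_i|\le an$, then $Z_i$ has average degree at most $5/2$. Since $m+1\ge3$, it follows that $|Z_{i+1}|\le\frac56|Z_i|$. Choose $L$ with $(5/6)^{L+1-L_1}<\theta$ and put $s:=\lceil\theta n\rceil$.

If $W_L(\eta)>\theta n$, then by (4.1) there is a set $X$ of size $s$ such that $|Z_{L_1}(\eta^{X\to0})|>an$. Hence
$$\mu(W_L>\theta n)\le\binom ns\rho^{-s}e^{-c(q-q_c)^2n/2}.$$
For small $\theta$, this gives property 3 with $c_0=c/4$. □

### 4.2 A defective logarithmic Sobolev inequality

From now on, when $j\le d-2$, the graphs are those of Lemma 4.2. The error term in (3.6) is of order one even at equilibrium. We replace it by the probability of a macroscopic deviation.

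**Proposition 4.3.** *There is $\theta=\theta(q)>0$ with the following property. For every $L$ there is $C$ such that, for every $g$ with $\mu(g^2)=1$,*
$$\mu(g^2\log g^2)\le C\langle A\rangle_g+Cn\,\mu\big(g^21_{\{W_L>\theta n\}}\big).$$

*Proof.* By (3.2), it suffices to bound $\langle\mathcal N\rangle_g$. We use the orthogonal decomposition $L^2(\mu)=\bigoplus_S\mathcal H_S$, where $\mathcal H_S$ is the range of $\prod_{x\in S}\nabla_x\prod_{x\notin S}\mu_{\{x\}}$. On $\mathcal H_S$ the operator $\mathcal N$ acts as $|S|$.

*Small sets.* Fix $K$ such that $2j\binom dj\beta_K\le1/8$. For a set $J$ of $j$ neighbours of $x$, let $\Delta(x,J)$ consist of the vertices of depth at most $K+1$ in the branches of the edges $(x,y)$, $y\in J$. Then $\Pi_{x,J}:=\mu_{\Delta(x,J)}\nabla_x$ is the projection onto the sum of those $\mathcal H_S$ for which $x\in S$ and $S\cap\Delta(x,J)=\emptyset$.

We claim that there is $\delta>0$ such that
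$$\sum_{x,J}\Pi_{x,J}\ge\tfrac14\,\mathcal N1_{\{\mathcal N\le\delta n\}}.\tag{4.3}$$
Let $|S|\le\delta n$, and let $\Gamma$ be the graph formed by $S$ and all paths of length at most $K+1$ between distinct points of $S$. It has at most $d^{K+2}|S|$ vertices, and those outside $S$ have degree at least 2.

For small $\delta$, property 1 with $\epsilon=1/(8d^{K+2})$ shows that the number of edges of $\Gamma$ exceeds its number of vertices by at most $|S|/8$. Therefore
$$\sum_{x\in S}(\deg_\Gamma x-2)\le|S|/4.$$
Each term is at least $-2$, and at least 1 when $\deg_\Gamma x\ge3$. So at least $|S|/4$ points of $S$ have degree at most 2 in $\Gamma$. For each such point, at least $d-2\ge j$ branches contain no point of $S$ up to depth $K+1$. This proves (4.3).

The event $\mathcal G^K_{x,J}$ depends only on the spins in $\Delta(x,J)$ and fails with probability at most $j\beta_K$. Splitting $\nabla_xg$ according to this event and using the Cauchy–Schwarz inequality, we get
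$$\|\Pi_{x,J}g\|^2\le2\|1_{\mathcal G^K_{x,J}}\nabla_xg\|^2+2j\beta_K\|\nabla_xg\|^2.$$
By (3.4) and the choice of $K$, the sum over $x$ and $J$ is at most $2C_K\langle A\rangle_g+\frac18\langle\mathcal N\rangle_g$. Combining this with (4.3) and with $\mathcal N1_{\{\mathcal N>\delta n\}}\le\mathcal N^2/(\delta n)$ gives
$$\langle\mathcal N\rangle_g\le16C_K\langle A\rangle_g+\frac2{\delta n}\langle\mathcal N^2\rangle_g.\tag{4.4}$$

*Large sets.* Put $\theta:=\delta/16$ and let $L$ be arbitrary. Applying (3.5) to each $\nabla_xg$, we obtain
$$\langle\mathcal N^2\rangle_g=\sum_x\langle\mathcal N\rangle_{\nabla_xg}\le C_L\sum_{x,y}\|c_y\nabla_y\nabla_xg\|^2+\sum_x\mu\big(W_L(\nabla_xg)^2\big).$$
The projection $\nabla_x$ commutes with $c_y\nabla_y$ unless $x\sim y$. Hence the double sum is at most $n\langle A\rangle_g+d\langle\mathcal N\rangle_g$.

A single flip changes $W_L$ by a bounded amount. So, for $n$ large,
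$$\mu\big(W_L(\nabla_xg)^2\big)\le2\theta n\|\nabla_xg\|^2+n\,\mu\big(g^21_{\{W_L>\theta n\}}\big).$$
We insert these two bounds in (4.4). The total coefficient of $\langle\mathcal N\rangle_g$ on the right-hand side is $2dC_L/(\delta n)+1/4$, which is at most $1/2$ for $n$ large. Absorbing this term into the left-hand side completes the proof. □

**Corollary 4.4.** *We have $(p,q)\in\mathcal R$ under either of the following conditions:*

*(i) there are $L$ and $T$ such that $w_L(t)<\theta(q)$ for all $t\ge T$;*

*(ii) there is $T$ such that $\limsup_nH_n(T)<c_0(q-q_c)^2$.*

*Proof.* Assume (i). By (3.1) and Proposition 4.3,
$$H_n'(t)\le-\frac4CH_n(t)+4\nu^n_t(W_L>\theta n).$$
By (3.3), the last term tends to zero for each $t\ge T$. Grönwall's inequality and dominated convergence give
$$\limsup_nH_n(t)\le I(p|q)e^{-4(t-T)/C}\qquad\text{for }t\ge T.$$
Lemma 3.1 then yields (2.2).

Assume (ii). Let $L$ be given by property 3 of Lemma 4.2 for $\theta/2$, and set $\mathcal E:=\{W_L>\theta n/2\}$. Suppose that $w_L(t)>\theta/2$ for some $t\ge T$. Then $\nu_t^n(\mathcal E)\to1$ by (3.3). The entropy inequality
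$$\nu^n_t(\mathcal E)\log\frac1{\mu(\mathcal E)}\le nH_n(t)+\log2$$
gives $\liminf_nH_n(t)\ge c_0(q-q_c)^2$. This contradicts the monotonicity of $H_n$, so (i) holds. □

## 5 Long paths of zeros

In this section $j=d-1$, so a flip is legal exactly when the vertex has at most one zero neighbour. Any sequence $(G_n)$ of diverging girth will do. As $q>q_c$, we have
$$\lambda:=(k\rho)^{-1/2}>1.$$

Here Proposition 4.3 is unavailable. A long path of zeros has entropy proportional to its length, but it can only change at its ends. We show instead that each end contributes a fixed amount to $D_n$. At time $t$, most paths have length at most of order $t$. A positive density of long paths would thus force $D_n(t)\ge c/t$, which is not integrable.

### 5.1 A Hardy inequality

For a directed edge $e=(x,y)$, let $\bar e:=(y,x)$. Let $\mathcal C_e$ be the set of vertices $v$ in the branch of $e$ such that the path from $y$ to $v$ consists of zeros. Let $h_e$ be the largest depth of a vertex of $\mathcal C_e$, with $h_e=0$ if $\mathcal C_e$ is empty. Given $\ell\ge1$, we set
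$$V_e^\ell:=1_{\{h_e\le\ell\}}\sum_{v\in\mathcal C_e}\lambda^{|v|}.$$

**Proposition 5.1.** *There is $C$ with the following property. For every $\ell$ there is $C'_\ell$ such that, for every probability measure $\nu=g^2\mu$ on configurations of $G_n$, with $D:=\langle A\rangle_g/n$,*
$$\frac1n\sum_e\nu(h_e=\ell\le h_{\bar e})\le C(\lambda^{-\ell}+D),\tag{5.1}$$
$$\frac1n\sum_e\nu(V^\ell_e)\le C+C'_\ell D.\tag{5.2}$$

*Proof.* Fix $r$ such that $8q^{-k}\lambda^{-r}\le1/2$, and then $R>r$ such that $(k\lambda)^r\lambda^{-R}/(1-\lambda^{-1})\le1/2$. Fix also $e$ and $\ell$, and write $V:=V^\ell_e$.

For a zero $v$ in the branch of $e$, consider its descendants that are joined to it by a path of zeros. Let $\tau(v)$ be their largest distance from $v$, with $\tau(v)=0$ if there are none. Let $M_v$ be the number of them at distance $r$.

For $|v|\le\ell$, let $\mathcal K_{e,v}$ be the event that $v\in\mathcal C_e$ and every vertex of $\mathcal C_e$ of depth $\ell+1$ is a descendant of $v$. This event does not depend on the spins of the descendants of $v$.

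*A deterministic bound.* Suppose that $h_e\le\ell$. Charge each $v\in\mathcal C_e$ with $\tau(v)\ge R$ to one of its deepest descendants in $\mathcal C_e$. A vertex has at most one ancestor at each distance, so
$$\sum_{v\in\mathcal C_e:\ \tau(v)\ge R}\lambda^{|v|}\le\frac{\lambda^{-R}}{1-\lambda^{-1}}V.$$
Now group the vertices of $\mathcal C_e$ of depth larger than $r$ by their ancestor $v$ at distance $r$. By the choice of $R$, those with $\tau(v)\ge R$ contribute at most $V/2$ to $V$. The vertices of depth at most $r$ contribute a bounded amount. Hence
$$V\le C+2\lambda^r\sum_{|v|\le\ell}\lambda^{|v|}1_{\mathcal K_{e,v}}1_{\{\tau(v)<R\}}M_v.\tag{5.3}$$

*Local equilibrium.* Fix $v$, let $\Delta$ be the set of its descendants at distance at most $R-1$, and fix all spins outside $\Delta$, with $\eta_v=0$. The *boundary zeros* are $v$ and its zero descendants at distance $R$.

For a configuration on $\Delta$, let $F$ be the set of vertices of $\Delta$ lying on a path of zeros that joins two boundary zeros through $\Delta$. We partition the configurations into classes according to $F$. Legal flips in $\Delta$ preserve $F$.

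Each class is connected by legal flips. Indeed, if we repeatedly remove zeros of $\Delta$ having at most one zero neighbour, we end with exactly the zeros of $F$. The event $\{\tau(v)<R\}$ is the union of the classes for which $F$ contains no child of $v$.

Let $\pi$ be $\mu$ conditioned on one of the latter classes. Under $\pi$, the spins of $F$ are zero, and the others follow a product measure conditioned on an increasing event. A descending path of length $r$ from $v$ cannot consist of zeros if it meets $F$, since then $\tau(v)\ge R$. By Harris' inequality,
$$\pi(M_v)\le(k\rho)^r=\lambda^{-2r},\qquad\pi(\tau(v)=0)\ge q^k.$$

Put $\mathcal D:=\pi\big(\sum_{z\in\Delta}c_z(\nabla_zg)^2\big)$. Only finitely many irreducible chains arise in this way, so $\mathrm{Var}_\pi(g)\le C\mathcal D$. It follows that
$$\pi(M_vg^2)\le2\lambda^{-2r}\pi(g)^2+C\mathcal D,\qquad q^k\pi(g)^2\le2\pi(1_{\{\tau(v)=0\}}g^2)+C\mathcal D.$$
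Combining the two inequalities,
$$\pi(M_vg^2)\le4q^{-k}\lambda^{-2r}\pi(1_{\{\tau(v)=0\}}g^2)+C\mathcal D.\tag{5.4}$$

*Summation.* Let $\mathcal A$ be either the whole space or $\{h_{\bar e}\ge\ell\}$. We multiply (5.3) by $1_{\mathcal A}$, integrate against $\nu$, and apply (5.4) to each term. The event $\mathcal K_{e,v}\cap\{\tau(v)=0\}$ implies $v\in\mathcal C_e$ and $h_e\le\ell$. So the first terms on the right-hand side of (5.4) contribute at most
$$8q^{-k}\lambda^{-r}\nu(1_{\mathcal A}V)\le\tfrac12\nu(1_{\mathcal A}V).$$
Therefore
$$\nu(1_{\mathcal A}V^\ell_e)\le C+C\sum_{|v|\le\ell}\lambda^{|v|}\sum_{z\in B_R(v)}\mu\big(1_{\mathcal A\cap\mathcal K_{e,v}}c_z(\nabla_zg)^2\big).\tag{5.5}$$
Taking for $\mathcal A$ the whole space and summing over $e$ gives (5.2).

For (5.1), we take $\mathcal A=\{h_{\bar e}\ge\ell\}$. Fix a configuration, a vertex $v$ and a depth $i\le\ell$. We claim that at most $d$ edges $e$ have $v$ at depth $i$ in their branch and satisfy $\mathcal A\cap\mathcal K_{e,v}$.

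Otherwise, there are two such edges $e=(x,y)$ and $e'=(x',y')$ for which the paths from $v$ to $x$ and to $x'$ have the same first step. These paths separate at a vertex other than $v$. Hence $x'$ lies in the branch of $e$, has depth at least 2, and is not a descendant of $v$.

Since $v\in\mathcal C_e\cap\mathcal C_{e'}$ and $h_{\bar e'}\ge\ell$, the set $\mathcal C_e$ contains $x'$ and a descending path of $\ell$ vertices starting there. This path reaches depth $\ell+1$, which contradicts $\mathcal K_{e,v}$. The claim is proved.

Finally, $V^\ell_e\ge\lambda^\ell$ on $\{h_e=\ell\}$. Summing (5.5) over $e$ and using the claim, we bound the left-hand side of (5.1) by
$$C\lambda^{-\ell}+C\sum_{i\le\ell}\lambda^{i-\ell}D.$$
This proves (5.1). □

### 5.2 The density of blocked vertices

**Proposition 5.2.** *Let $p\ge q_c$. For every $\delta>0$ there are $L$, $C$ and $T_0\ge1$ with the following property. For every $T\ge T_0$, every large enough $n$ and all $t\in[T_0,T]$,*
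$$\frac1n\nu^n_t(W_L)\le\delta+Ct\,D_n(t).$$

*Proof.* Call an edge $e$ *$\ell$-deep* if $\min\{h_e,h_{\bar e}\}\ge\ell$. Let $n\chi_\ell$ be the expected number of $\ell$-deep directed edges at time $t$, and put $K:=\lceil6k^2t\rceil$.

Suppose that $e$ is $2K$-deep at time $t$, and follow the corresponding path of $4K$ zeros backwards in time. A vertex with two zero neighbours cannot flip. So the part of the path that has remained zero can only shrink from its ends, by one vertex at each clock ring.

Consequently, either $e$ is $K$-deep at time 0, or the $K$ outermost vertices on one side have rung in a prescribed order. There are at most $2k^{2K}$ choices for that side of the path, whence
$$\chi_{2K}\le d\,\mu_p(h_e\ge K)+2dk^{2K}\frac{t^K}{K!}\le d\,\mu_p(h_e\ge K)+2d\,2^{-K}=:\epsilon(t).$$
Since $k(1-p)\le1$, the branching process formed by $\mathcal C_e$ under $\mu_p$ dies out. So $\epsilon(t)\to0$ as $t\to\infty$. Summing (5.1) over the values between $\ell$ and $2K$, we get, for $t\ge1$,
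$$\chi_\ell\le C\lambda^{-\ell}+CtD_n(t)+\epsilon(t).\tag{5.6}$$

Now let $s\le\ell$. A $2\ell$-blocked vertex has a neighbour $u_1$ at which a path of zeros $u_1,\dots,u_{2\ell+1}$ starts. For the edge $e=(u_{s+1},u_s)$ we have $h_{\bar e}\ge\ell$, and $u_1$ belongs to $\mathcal C_e$ at depth $s$. Either $e$ is $\ell$-deep, or $u_1$ contributes $\lambda^s$ to $V^\ell_e$. By (5.2),
$$\frac1n\nu^n_t(W_{2\ell})\le dk^s\chi_\ell+d\lambda^{-s}\big(C+C'_\ell D_n(t)\big).$$
We insert (5.6) and choose first $s$, then $\ell$, and then $T_0$ large enough. This proves the result with $L=2\ell$. □

## 6 Proofs of the main results

*Proof of Theorem 2.3.* Fix $\delta>0$. By (3.6) and Proposition 5.2, there are $C$ and $T_0$ such that, for every $T>T_0$ and $n$ large,
$$H_n(t)\le C_{\rm LS}\,\delta+CtD_n(t),\qquad t\in[T_0,T].$$
We divide by $t$ and integrate. By (3.1), $H_n$ is nonincreasing and $\int_0^\infty D_n(t)\,dt\le I(p|q)/4$. Therefore
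$$\limsup_nH_n(T)\le C_{\rm LS}\,\delta+\frac{C\,I(p|q)}{4\log(T/T_0)}.$$
Let $T\to\infty$ and then $\delta\to0$. The theorem follows from Lemma 3.1. □

*Proof of Theorem 2.4.* Item (a) is Corollary 4.4(ii) with $T=0$.

For item (b), put $\kappa:=d^{-1/3}$. We first show that $q_c\ge j/d-2\kappa$, which is trivial unless $u:=m/d+\kappa$ is at most 1. In that case $ku\ge m-1+d\kappa$, so Chebyshev's inequality gives $\psi(u)\ge1-\kappa/4$. By (2.1), $1-q_c\le u+\kappa$, as required. The assumption in (b) therefore implies
$$\max\{1-p,\rho\}\le m/d-5\kappa.$$

Let $Z$ be a set of $zn$ vertices of $G_n$, and let $\deg_Z(x)$ be the number of neighbours of $x$ in $Z$. Property 2 of Lemma 4.2 gives $\sum_x(\deg_Z(x)-dz)^2\le4d|Z|$. Consequently,
$$\#\{x\mid\deg_Z(x)>m\}\le\kappa|Z|\qquad\text{whenever }z\le m/d-2\kappa.\tag{6.1}$$

Let $z(t):=\mathbb P[\eta_o(t)=0]$. If $z(t)<m/d-2\kappa$, then applying (6.1) to the set of zeros and letting $n\to\infty$ gives $\mathbb P[c_o(\eta(t))=0]\le\kappa$. In that case
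$$z'(t)=\mathbb E\big[c_o(\eta(t))(\rho-1_{\{\eta_o(t)=0\}})\big]\le\rho-z(t)+\kappa.$$
It follows that $z(t)\le m/d-4\kappa$ for all $t$. So, with probability tending to one under $\nu^n_t$, the density of zeros is at most $m/d-3\kappa$.

In such a configuration, let $X$ be any set of at most $\kappa n$ vertices that are $L$-blocked. By (4.1) and repeated use of (6.1),
$$|X|\le|Z_{L+1}(\eta^{X\to0})|\le\kappa^{L+1}n.$$
Hence $W_L\le\kappa^{L+1}n$ for $L\ge1$, and $w_L(t)\le\kappa^{L+1}$ for all $t$ by (3.3). Corollary 4.4(i) applies for $L$ large. □

*Proof of Theorem 2.5.* Set $I_*:=c_0(q-q_c)^2$ and $\vartheta(q):=I_*/(2C_{\rm LS})$. Consider the condition that, for some $L$ and $T$, the set $U:=\{t\le T\mid w_L(t)<\vartheta(q)\}$ has Lebesgue measure
$$|U|>\frac{C_{\rm LS}C_LI(p|q)}{2I_*}.\tag{6.2}$$
Assume that it holds. Averaging (3.6) over $t\in U$ and using (3.1) and (3.3), we obtain
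$$\limsup_nH_n(T)\le C_{\rm LS}\Big(\frac{C_LI(p|q)}{4|U|}+\vartheta(q)\Big)<I_*.$$
Thus $(p,q)\in\mathcal R$ by Corollary 4.4(ii).

Suppose now that $\liminf_tw_L(t)<\vartheta(q)$ for some $L$. As $w_L$ is Lipschitz, the set where $w_L<\vartheta(q)$ has infinite measure. So (6.2) holds for $T$ large and $(p,q)\in\mathcal R$. This proves the dichotomy.

If the law of $\eta(t)$ converges to $\mu_q$ along a diverging sequence of times, then $\liminf_tw_L(t)\le d\beta_L$. This is less than $\vartheta(q)$ for $L$ large, so (6.2) and (2.2) hold.

In particular, (6.2) holds for some $L$ and $T$ if and only if $(p,q)\in\mathcal R$. For fixed $L$ and $T$, the quantities $w_L(t)$, $\vartheta(q)$ and the right-hand side of (6.2) are continuous in $(p,q)$. By Fatou's lemma, (6.2) is an open condition, and so $\mathcal R$ is open. □
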